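\documentclass[aps,pre,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ic}{I_\cap}
\newcommand{\Imin}{I_{\min}}
\newcommand{\Ired}{I_{\mathrm{red}}}
\newcommand{\MMI}{I_{\mathrm{MMI}}}
\newcommand{\DKL}{D_{\mathrm{KL}}}
\newcommand{\at}[1]{\llbracket #1\rrbracket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Shannon Limit of Non-Negative Redundant Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how non-negative decompositions of multivariate information behave on many independent copies of a system. The redundancy measure of Williams and Beer has been criticised for confusing the same information with the same amount of information. We prove that every decomposition shares this defect if it is non-negative for any number of sources and ignores the labels of outcomes. Two independent uniform $n$-bit strings then have more than $n-3$ bits of redundancy about their concatenation. For $n$ copies of any finite system, redirecting a source to a different aspect of the target changes the redundancy by only $O(\sqrt n\log^{3/2}n)$ bits. Under a time-sharing property of the standard measures, the redundancy per copy converges to the minimum mutual information. This yields a uniqueness theorem: minimum mutual information is the only such measure that is additive over identical independent copies. We also show that the exponent $1/2$ is optimal and that none of the axioms can be dropped, and we apply the results to transfer entropy.
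\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the idea of \emph{redundant information} survives when mutual information has to be split into non-negative parts. Given a target $Z$ and sources $X_1,\dots,X_k$, redundancy should measure the information about $Z$ that is available from every one of the sources.

The simplest candidate is the \emph{minimum mutual information}
\begin{equation}
\MMI(Z;X_1,\dots,X_k)=\min_i I(Z;X_i).
\end{equation}
Its flaw is evident. If $X$ and $Y$ are independent fair bits and $Z=(X,Y)$, it reports one redundant bit, although the sources describe different halves of the target. The finer measure $\Imin$ of Williams and Beer \cite{WB} gives the same answer. Harder, Salge and Polani \cite{HSP} therefore proposed the \emph{identity axiom}, by which the redundancy of $X$ and $Y$ about $(X,Y)$ equals $I(X;Y)$. They constructed a measure for two sources that satisfies it and left the multivariate case open. The axiom cannot hold exactly in a non-negative decomposition for three sources \cite{Rauh14}. One might still hope for a non-negative measure that recognises most of the difference between two sources, or for one that is singled out by a coding theorem.

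We show that the first hope fails and that the second, under one further natural axiom, leads back to $\MMI$. For every non-negative measure that ignores the labels of outcomes, we prove the following.
\begin{enumerate}
\item On $n$ copies of any system, two sources that differ only in the aspect of the target they observe are redundant up to $O(\sqrt n\log^{3/2}n)$ bits (Theorem~\ref{thm:congruent}).
\item The redundancy per copy tends to $\MMI$ if the measure respects time-sharing, or if the sources are functions of the target (Theorem~\ref{thm:limit}). This characterises $\MMI$ (Corollary~\ref{cor:unique}).
\item Two independent uniform $n$-bit strings have fewer than three unique bits each about their concatenation, where the identity axiom asks for $n$ (Theorem~\ref{thm:copy}).
\end{enumerate}

\section{Related Work}

Many redundancy measures have been proposed; see \cite{Liardi} for a survey. For two sources, the projective measure $\Ired$ \cite{HSP} and the measure of Bertschinger et al.\ \cite{BROJA}, which we call BROJA, are non-negative and satisfy the identity axiom. The latter agrees with the decomposition of Griffith and Koch \cite{GK}. The measure $\MMI$ appears in \cite{Bert13,Barrett} and usually serves as a crude benchmark. Additivity, including additivity over identical copies, is examined in \cite{Rauh23}.

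Two earlier results single out $\MMI$ for two sources. Barrett \cite{Barrett} obtains it for Gaussian systems with a scalar target, assuming that redundancy depends only on the source--target marginals. Van Santen, Rosseel and Marinazzo \cite{VanSanten} obtain it by assuming that redundancy depends only on the two numbers $I(Z;X)$ and $I(Z;Y)$. We make neither assumption.

\subsection{Non-Negative Decompositions}

All random variables are finite, $\cZ$ is the support of $Z$, and $\log$ has base two. We write $[n]=\{1,\dots,n\}$ and $t_+=\max(t,0)$. A \emph{redundancy measure} is a real function $\Ic(Z;X_1,\dots,X_k)$, $k\ge1$, of the joint distribution of its arguments, with $\Ic(Z;X)=I(Z;X)$.

Given base variables $X_1,\dots,X_N$, let $X_A=(X_i)_{i\in A}$. An \emph{atom} $\alpha$ is a non-empty antichain of non-empty subsets of $[N]$. It is \emph{accessible} from $A$ if $A$ contains a member of $\alpha$. The measure is \emph{non-negative for $N$ sources} if every system $(Z,X_1,\dots,X_N)$ admits weights $\Pi(\alpha)\ge0$ such that
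\begin{equation}\label{eq:atoms}
\Ic(Z;X_{A_1},\dots,X_{A_k})=\sum_{\alpha\text{ accessible from each }A_i}\Pi(\alpha)
\end{equation}
for all non-empty $A_1,\dots,A_k$. It is \emph{non-negative} if this holds for every $N$. These are the Williams--Beer axioms together with local positivity. The \emph{unique information} and its symmetrisation are
\begin{equation}
U(X\bs Y)=I(Z;X)-\Ic(Z;X,Y),\qquad d(X,Y)=U(X\bs Y)+U(Y\bs X).
\end{equation}

\subsection{What the Known Obstructions Leave Open}

The closest earlier result is that of Rauh et al.\ \cite{Rauh14}, who consider the sources $X$, $Y$ and $X\oplus Y$ with target $(X,Y)$. For independent uniform $n$-bit strings, these are three sets of weight $n$ inside a set of weight $2n$. If labels are irrelevant, every pair must overlap by at least $n/3$. Matthias et al.\ \cite{Matthias} isolate the role of invariance in this argument and show that non-negativity and invariance also exclude a target chain rule. Further obstructions are given in \cite{Lyu,Gutknecht}.

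These theorems exclude particular exact identities by means of particular systems. They do not say how large the error must be in general, or what the non-negative measures do compute. Our results address these two questions.

Our proofs adapt several known ideas. Bounding a non-negative combination of cuts through an isoperimetric inequality is a method from metric embedding theory \cite{LLR,KN}. Lemma~\ref{lem:overwrite} combines the blowing-up lemma \cite{AGK,Marton} with pairwise independent sampling \cite{CG}. The reduction of a channel to random lists is in the spirit of the reverse Shannon theorem \cite{BSST}. The expansion property behind Theorem~\ref{thm:copy} is close to Rossman's threshold theorem for subspaces \cite{Rossman}.

\section{A Limit Theorem for Redundant Information}

\subsection{Additional Axioms}

We write $(Z^n,X_1^n,\dots,X_k^n)$ for $n$ independent copies of a system and consider three properties.
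\begin{description}
\item[Invariance] $\Ic$ is unchanged when the target or a source is replaced by a one-to-one function of itself.
\item[Time-Sharing] If $C$ is independent of $Z$, then $U((C,X)\bs(C,Y))\le\max_c U_c(X\bs Y)$, where $U_c$ is evaluated under the conditional distribution given $C=c$.
\item[Extensivity] $\Ic(Z^n;X_1^n,\dots,X_k^n)=n\,\Ic(Z;X_1,\dots,X_k)$.
\end{description}
Time-sharing says that choosing among pairs of sources with a public coin cannot produce more unique information than any of the pairs has. Extensivity holds for any quantity that is defined as a limiting rate per copy.

A \emph{symmetry} of the target is a permutation $\sigma$ of $\cZ$ that preserves its distribution. We call a source $Y$ \emph{congruent} to $X$ if $(\sigma(Z),Y)$ has the distribution of $(Z,X)$ for some symmetry $\sigma$. If $X$ has channel $\kappa(\cdot|z)$, this means that $Y$ has channel $\kappa\circ\sigma$, where $(\kappa\circ\sigma)(\cdot|z)=\kappa(\cdot|\sigma(z))$. Nothing is required of the joint distribution of $X$ and $Y$. Congruent sources make the same kind of observation, but they may be independent, as the two halves of a uniform string are. A measure of content should be able to tell them apart.

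\subsection{Preliminaries}

\begin{lemma}\label{lem:sets}
Let $\Ic$ be non-negative. For any finite family of sources there is a finite set with positive weights $\Pi$, of total weight at most $H(Z)$, and there are subsets $\at{X}$ such that $\Ic(Z;X_1,\dots,X_k)=\Pi(\bigcap_i\at{X_i})$. Moreover:
\begin{enumerate}
\item[(a)] $U(X\bs Y)=\Pi(\at X\setminus\at Y)\le I(Z;X|Y)$. In particular, $\at X\subseteq\at Y$ if $X$ is a function of $Y$.
\item[(b)] $U$ and $d$ satisfy the triangle inequality, and $d\le H(Z)$.
\item[(c)] $|\Ic(Z;X_1,\dots,X_k)-\Ic(Z;Y_1,\dots,Y_k)|\le\sum_i d(X_i,Y_i)$.
\item[(d)] $0\le I(Z;X_1)-\Ic(Z;X_1,\dots,X_k)\le\sum_{i\ge2}U(X_1\bs X_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the members of the family as base variables, discard atoms of weight zero, and let $\at X$ consist of the atoms accessible from $X$. Every atom is accessible from the whole family, so the total weight is at most $H(Z)$. The atoms accessible from the pair $(X,Y)$ have weight $I(Z;X,Y)$ and include $\at X\cup\at Y$. Removing $\at Y$ leaves weight $I(Z;X|Y)$, which gives (a). The other claims follow from inclusions between sets.
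\end{proof}

To construct examples we use the argument of \cite{WB} in the following form.

\begin{lemma}\label{lem:minima}
Let $\gamma_1,\dots,\gamma_r$ be non-negative functions of the distribution of $(Z,X)$ with $\sum_j\gamma_j(X)=I(Z;X)$. Suppose that $\gamma_j(X)\le\gamma_j(Y)$ whenever $X$ is a function of $Y$. Then $\sum_j\min_i\gamma_j(X_i)$ is a non-negative measure, with $U(X\bs Y)=\sum_j(\gamma_j(X)-\gamma_j(Y))_+$.
\end{lemma}

\begin{proof}
For $t\ge0$, the non-empty sets $A$ with $\gamma_j(X_A)>t$ form a family that is closed under enlargement. If this family is non-empty, give weight $dt$ to the antichain of its minimal members. Integrating over $t$ and summing over $j$ yields \eqref{eq:atoms}.
\end{proof}

Let $d_H$ be the Hamming distance on sequences of length $n$. The least expected Hamming distance over all couplings of $Q$ and $P$ is a metric $\bar d(Q,P)$. Marton's inequality \cite{Marton} states that, for a product distribution $P$ and any $Q$,
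\begin{equation}\label{eq:marton}
\bar d(Q,P)\le\sqrt{\tfrac n2\,\DKL(Q\|P)},
\end{equation}
with the divergence in nats. Throughout this section
\begin{equation}
\eps_n=\sqrt n\,\log^{3/2}n,\qquad m=\bigl\lceil\sqrt{2n\ln 2n}\,\bigr\rceil,
\end{equation}
$q$ is the power of two with $n^2\le q<2n^2$, and $n$ is large enough that $2\le m\le n$. Note that $m\log q=O(\eps_n)$. Implied constants may depend on the single-copy system, but never on the measure.

\subsection{Randomly Directed Sources}

Consider a source that probes the target through $n$ random functions. Suppose that an atom is accessible from a noticeable fraction of such sources. We will show that it becomes accessible from nearly all of them once a little side information is added. The side information has to be chosen without knowing the atom, and the next lemma makes this possible.

\begin{lemma}\label{lem:overwrite}
Let $\Omega$ be finite, let $x$ be uniform on $\Omega^n$, and let $\cA\subseteq\Omega^n$ have probability at least $1/n$. Let $\eta_1,\dots,\eta_M$ be pairwise independent uniform elements of $\Omega^m$, jointly independent of $x$, with $M\ge n^{2m}$. Then, with probability at least $1-3/n$, overwriting some $m$ coordinates of $x$ by some $\eta_a$ gives a point of $\cA$.
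\end{lemma}

\begin{proof}
For $J\subseteq[n]$ with $|J|=m$, let $s_J(x)$ be the probability that resampling the coordinates in $J$ gives a point of $\cA$. It depends only on the coordinates outside $J$. With $s=1/(2n^{m+1})$ we therefore have
\[
\Pr[x\in\cA,\ s_J(x)<s]=\E\bigl[s_J\,\mathbf 1\{s_J<s\}\bigr]\le s .
\]
There are at most $n^m$ sets $J$. Hence $\cA'=\{x\in\cA: s_J(x)\ge s\text{ for all }J\}$ has probability at least $1/(2n)$.

Let $\mathcal B$ be the set of points at Hamming distance greater than $m$ from $\cA'$. Suppose that $\mathcal B$ had probability at least $1/(2n)$. By \eqref{eq:marton} and the triangle inequality, the uniform distributions on $\cA'$ and $\mathcal B$ would be within $\bar d$-distance $\sqrt{2n\ln2n}\le m$, a contradiction.

Any $x\notin\mathcal B$ agrees with a point of $\cA'$ outside some $m$-set $J$, so $s_J(x)\ge s$. The number of $\eta_a$ that succeed on this $J$ has mean at least $Ms$. By pairwise independence its variance is at most its mean. By Chebyshev's inequality it vanishes with probability at most $1/(Ms)\le2n^{1-m}\le2/n$. Adding $\Pr[x\in\mathcal B]<1/(2n)$ proves the claim.
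\end{proof}

Now let $T$ be any target and $W$ any channel from $[q]$ to a finite set $\cX$. Let $\Omega$ be the set of all functions from the alphabet of $T$ to $[q]$. For $i\in[n]$ and $f\in\Omega$, let $\xi_{i,f}$ be a random function $[q]\to\cX$ whose value at $v$ has distribution $W(\cdot|v)$. These noise variables are independent of each other and of $T$. Each $\bff=(f_1,\dots,f_n)\in\Omega^n$ defines a source
\begin{equation}
V_\bff=\bigl(\xi_{i,f_i}(f_i(T))\bigr)_{i\in[n]}.
\end{equation}
Here $\bff$ is a parameter. Information quantities are computed for fixed parameters and averaged afterwards.

\begin{lemma}\label{lem:random}
Let $\Ic$ be non-negative, and let $\bff,\bff'$ be independent and uniform on $\Omega^n$. Then, for the target $T$,
\[
\E\,U(V_\bff\bs V_{\bff'})\le 2m\log q+3H(T)/n .
\]
\end{lemma}

\begin{proof}
Identify $[q]^m$ with the field $\F$ of order $q^m\ge n^{2m}$. Elements of $\Omega^m$ are then $\F$-valued functions of the target. Let $g,h$ be two further parameters, independent and uniform on $\Omega^m$. The functions $\eta_a=g+ah$, $a\in\F$, are uniform and pairwise independent. Define
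\[
V^+_{\bff,g,h}=\bigl(V_\bff,\ g(T),\ h(T),\ (\xi_{i,f})_{i\in[n],\,f\ne f_i}\bigr).
\]
The noise variables listed here are independent of $(T,V_\bff)$. Lemma~\ref{lem:sets}(a) therefore gives
\begin{equation}\label{eq:side}
U(V^+_{\bff,g,h}\bs V_\bff)\le H(g(T),h(T))\le2m\log q .
\end{equation}
Suppose that $\bff^*$ arises from $\bff$ by overwriting $m$ coordinates with some $\eta_a$. Then $V_{\bff^*}$ is a function of $V^+_{\bff,g,h}$. Indeed, if $f_i^*=f_i$, its $i$th coordinate is part of $V_\bff$. Otherwise $\xi_{i,f_i^*}$ is listed, and $f_i^*(T)$ is read from $g(T)+ah(T)$.

Apply Lemma~\ref{lem:sets} to the finite family of all $V_\bff$ and all $V^+_{\bff,g,h}$. For an atom $\alpha$, let $\cA_\alpha=\{\bff:\alpha\in\at{V_\bff}\}$, and let $\nu_\alpha$ be its probability. We claim that
\begin{equation}\label{eq:peratom}
\nu_\alpha(1-\nu_\alpha)\le\Pr\bigl[\alpha\in\at{V^+_{\bff,g,h}}\setminus\at{V_\bff}\bigr]+3/n .
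\end{equation}
This is trivial if $\nu_\alpha<1/n$. Otherwise, by Lemma~\ref{lem:overwrite}, with probability at least $1-3/n$ some overwritten $\bff^*$ lies in $\cA_\alpha$. In that case $\alpha\in\at{V_{\bff^*}}\subseteq\at{V^+_{\bff,g,h}}$. So the right side of \eqref{eq:peratom} is at least $1-\nu_\alpha$.

Finally, $\E\,U(V_\bff\bs V_{\bff'})=\sum_\alpha\Pi(\alpha)\nu_\alpha(1-\nu_\alpha)$. Multiply \eqref{eq:peratom} by $\Pi(\alpha)$, sum over $\alpha$, and use \eqref{eq:side}.
\end{proof}

\subsection{Congruent Sources Are Redundant}

So far invariance has not been used. To use it we need to approximate a random map by a symmetry. Let $p$ be the distribution of $Z$ and let $P=p^n$. A \emph{type class} is the set of all sequences in $\cZ^n$ with given letter counts. There are at most $(n+1)^{|\cZ|}$ of them. A permutation of $\cZ^n$ is \emph{type-preserving} if it maps each class to itself, and it is then a symmetry of $Z^n$.

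\begin{lemma}\label{lem:match}
Let $\tilde p$ be a distribution on $\cZ$ within total variation $|\cZ|/n^2$ of $p$. Let $F:\cZ^n\to\cZ^n$ be a random map with independent values of distribution $\tilde p^{\,n}$. Then one can assign to each value of $F$ a type-preserving permutation $\sigma_F$ such that
\[
\theta_F=\frac1n\sum_zP(z)\,d_H(F(z),\sigma_F(z))
\quad\text{satisfies}\quad
\E\,\theta_F=O\bigl(\sqrt{(\log n)/n}\,\bigr).
\]
\end{lemma}

\begin{proof}
Fix a type class $\cC$ with uniform distribution $u$, and put $\ell=\DKL(u\|P)=\ln(1/P(\cC))$. By \eqref{eq:marton}, $\bar d(\tilde p^{\,n},u)\le|\cZ|/n+\sqrt{n\ell/2}$. Independently for each $z\in\cC$, couple $F(z)$ optimally with a uniform element $\hat F(z)$ of $\cC$.

Let $Q$ be the empirical distribution of the values $\hat F(z)$, $z\in\cC$. Then $\E\sum_yQ(y)^2\le2/|\cC|$, and Jensen's inequality gives
\[
\E\,\DKL(Q\|u)\le\E\ln\Bigl(|\cC|\sum_yQ(y)^2\Bigr)\le\ln2 .
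\]
Since $P$ is constant on $\cC$, we have $\DKL(Q\|P)=\DKL(Q\|u)+\ell$. Applying \eqref{eq:marton} to $Q$ and to $u$ gives $\E\,\bar d(Q,u)\le2\sqrt{n(\ell+1)/2}$.

A coupling of $Q$ and $u$ lifts through $\hat F$ to a doubly stochastic matrix on $\cC$. By Birkhoff's theorem there is a permutation $\sigma$ of $\cC$ for which the average of $d_H(\hat F(z),\sigma(z))$ is at most $\bar d(Q,u)$. Hence the average of $d_H(F(z),\sigma(z))$ over $\cC$ has expectation at most $|\cZ|/n+3\sqrt{n(\ell+1)/2}$.

Now average over the classes with weights $P(\cC)$. The mean of $\ell$ is the entropy of the type in nats, which is at most $|\cZ|\ln(n+1)$. Choosing for each $F$ the best permutation can only improve the bound.
\end{proof}

\begin{theorem}\label{thm:congruent}
Let $\Ic$ be non-negative and invariant. If two sources $Y,Y'$ of the target $Z^n$ are both congruent to $X^n$, then $d(Y,Y')=O(\eps_n)$, whatever their joint distribution. Consequently, if $Y_i$ is congruent to $X_i^n$ for each $i$, then
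\[
\Ic(Z^n;Y_1,\dots,Y_k)=\Ic(Z^n;X_1^n,\dots,X_k^n)+O(\eps_n).
\]
\end{theorem}

\begin{proof}
Put $T=Z^n$, and let $\kappa$ be the channel of $X^n$. For channels $\kappa_1,\kappa_2$, let $\Delta(\kappa_1,\kappa_2)$ be the value of $d$ for two sources with these channels that are conditionally independent given $T$. By invariance,
\begin{equation}\label{eq:inv}
\Delta(\kappa_1\circ\rho,\kappa_2\circ\rho)=\Delta(\kappa_1,\kappa_2)\quad\text{for every symmetry }\rho .
\end{equation}

\emph{Step 1: random maps.} Choose $\phi:[q]\to\cZ$ so that the image $\tilde p$ of the uniform distribution differs from $p$ by at most $1/q$ at each letter. Use Lemma~\ref{lem:random} with $W(x|v)=\Pr[X=x\,|\,Z=\phi(v)]$. The source $V_\bff$ then has channel $\kappa\circ F$, where $F(z)=(\phi(f_i(z)))_i$ is a random map as in Lemma~\ref{lem:match}. If $f_i\ne f_i'$ for all $i$, then $V_\bff$ and $V_{\bff'}$ use different noise variables and are conditionally independent given $T$. This fails with probability at most $n/q\le1/n$. Since $\Delta\le H(T)=nH(Z)$, independent maps $F,F'$ satisfy
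\begin{equation}\label{eq:step1}
\E\,\Delta(\kappa\circ F,\kappa\circ F')\le4m\log q+7H(Z)=O(\eps_n).
\end{equation}

\emph{Step 2: one symmetry.} For fixed $F$, generate sources $Y_1,Y_2$ with channels $\kappa\circ F$ and $\kappa\circ\sigma_F$ from the same noise. Their $i$th coordinates then agree whenever those of $F(T)$ and $\sigma_F(T)$ agree. The function $\psi(t)=t\log(e|\cX|/t)$ is increasing and concave on $[0,1]$. Fano's inequality, applied to each coordinate, gives
\[
d(Y_1,Y_2)\le H(Y_1|Y_2)+H(Y_2|Y_1)\le2n\psi(\theta_F).
\]
By Lemma~\ref{lem:match} and Jensen's inequality, the expectation of the right side is $O(\eps_n)$. Add a third source with channel $\kappa\circ F'$, conditionally independent of $(Y_1,Y_2)$ given $T$. The triangle inequality and \eqref{eq:step1} yield $\E\,\Delta(\kappa\circ\sigma_F,\kappa\circ F')=O(\eps_n)$. As $F$ and $F'$ are independent, some fixed symmetry $\sigma_0$ satisfies $\E\,\Delta(\kappa\circ\sigma_0,\kappa\circ F')=O(\eps_n)$.

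\emph{Step 3: every symmetry.} For any symmetry $\sigma$, apply \eqref{eq:inv} with $\rho=\sigma_0^{-1}\circ\sigma$. The map $F'\circ\rho$ has the same distribution as $F'$, so
\[
\E\,\Delta(\kappa\circ\sigma,\kappa\circ F')=\E\,\Delta(\kappa\circ\sigma_0,\kappa\circ F')=O(\eps_n).
\]
Let $Y,Y'$ have channels $\kappa\circ\sigma$ and $\kappa\circ\sigma'$. Add a source with channel $\kappa\circ F'$, conditionally independent of $(Y,Y')$ given $T$. Then
\[
d(Y,Y')\le\Delta(\kappa\circ\sigma,\kappa\circ F')+\Delta(\kappa\circ\sigma',\kappa\circ F').
\]
Averaging over $F'$ proves the first claim. For the second, realise both families of sources with the same target and use Lemma~\ref{lem:sets}(c).
\end{proof}

\subsection{The Limit Is Minimum Mutual Information}

We can now move each source into a position where it is easily compared with the others.

\begin{theorem}\label{thm:limit}
Let $\Ic$ be non-negative and invariant. Suppose that (i) every $X_i$ is a function of $Z$, or (ii) $\Ic$ satisfies time-sharing. Then
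\[
\Ic(Z^n;X_1^n,\dots,X_k^n)=n\min_iI(Z;X_i)-O(\eps_n).
\]
\end{theorem}

\begin{proof}
Put $T=Z^n$. By Lemma~\ref{lem:sets}(d), it suffices to show that $U(X^n\bs Y^n)=O(\eps_n)$ for any two of the sources with $I(Z;X)\le I(Z;Y)$.

Let $L(z,x)$ be the set of all $z'$ for which $(z',x)$ has the same joint type as $(z,x)$. It lies in the type class of $z$. Let $\tau$ be the joint type of $(T,X^n)$, and let $K_X=|L(T,X^n)|$. Given $X^n$ and $\tau$, the target is uniform on $L(T,X^n)$, so
\[
\log K_X=\log\frac1{\Pr(T\,|\,X^n)}-\log\frac1{\Pr(\tau\,|\,X^n)} .
\]
The first term is a sum of $n$ independent copies of a finite variable with mean $H(Z|X)$. The second is non-negative with mean $O(\log n)$. Thus $\E|\log K_X-nH(Z|X)|=O(\sqrt n)$, and likewise for $K_Y$. Since $H(Z|Y)\le H(Z|X)$, every coupling of the two sizes satisfies
\begin{equation}\label{eq:sizes}
\E(\log K_Y-\log K_X)_+=O(\sqrt n).
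\end{equation}

\emph{Case (i).} The source $X^n$ partitions each type class into cells of equal size $K_X$, and $Y^n$ partitions it into cells of equal size $K_Y$. Order each class so that the cells of $X^n$ are intervals. Choose a type-preserving $\sigma$ so that the cells of $Y'=Y^n(\sigma(T))$ are intervals as well. Each cell of $Y'$ meets at most $K_Y/K_X+2$ cells of $X^n$. The type has entropy $O(\log n)$, so by \eqref{eq:sizes}
\[
U(X^n\bs Y')\le H(X^n|Y')\le\E\log(K_Y/K_X+2)+O(\log n)=O(\sqrt n).
\]
As $Y'$ is congruent to $Y^n$, Theorem~\ref{thm:congruent} and the triangle inequality finish this case.

\emph{Case (ii).} Let $\pi$ be a uniformly random type-preserving permutation, independent of $T$. Let $\tilde X$ be the output of the channel of $X^n$ on input $\pi(T)$. Define the source $\bar X=(\pi,\tilde X)$ and the list $L_X=\pi^{-1}(L(\pi(T),\tilde X))$. The size of this list is distributed as $K_X$. The list is determined by $\bar X$ and the joint type of $(\pi(T),\tilde X)$, and given these two the target is uniform on the list. Hence
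\begin{equation}\label{eq:list}
I(T;\bar X|L_X)=0,\qquad I(T;L_X|\bar X)=O(\log n).
\end{equation}
For a fixed type-preserving $\rho$, the triple $(\rho(T),\pi\circ\rho^{-1},\tilde X)$ is distributed as $(T,\pi,\tilde X)$. So $(\rho(T),\rho(L_X))$ is distributed as $(T,L_X)$. Given $T$ and its own size, $L_X$ is therefore uniform among the subsets of the type class of that size that contain $T$. The conditional distribution of the size depends only on the type of $T$. Define $\bar Y=(\pi',\tilde Y)$ and $L_Y$ in the same way.

We couple these variables as follows, independently of $(X^n,Y^n)$ given $T$. Given $T$, draw the two sizes independently, and draw a uniform ordering of the type class that starts with $T$. Let $L_X$ and $L_Y$ be the initial segments of these sizes. Then draw $\bar X$ and $\bar Y$ from their conditional distributions given $(T,L_X)$ and $(T,L_Y)$. Given both lists, $T$ is uniform on the shorter one. Thus
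\begin{equation}\label{eq:nested}
I(T;L_X|L_Y)=\E(\log|L_Y|-\log|L_X|)_+=O(\sqrt n).
\end{equation}

Now apply the triangle inequality for $U$ along the chain
\[
X^n,\quad(\pi,X^n),\quad\bar X,\quad L_X,\quad L_Y,\quad\bar Y,\quad(\pi',Y^n),\quad Y^n .
\]
The permutation $\pi$ is independent of $(T,X^n)$, and $\pi'$ is independent of $(T,Y^n)$. So the first and last steps vanish by Lemma~\ref{lem:sets}(a). Given any value of $\pi$, both $X^n$ and $\tilde X$ are congruent to $X^n$. Theorem~\ref{thm:congruent} and time-sharing with $C=\pi$ therefore bound the second step by $O(\eps_n)$. The sixth step is bounded in the same way. The three middle steps are $O(\sqrt n)$ by \eqref{eq:list}, \eqref{eq:nested} and Lemma~\ref{lem:sets}(a).
\end{proof}

The theorem also applies to composite sources $X_A$. Each weight $\Pi(\alpha)$ is a fixed linear combination of redundancies, so every atom of the decomposition converges, per copy, to the corresponding atom of $\MMI$.

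\begin{corollary}\label{cor:unique}
$\MMI$ is the only redundancy measure that is non-negative, invariant, extensive and satisfies time-sharing. A measure with only the first three properties is unchanged when sources are replaced by congruent ones, and it equals $\MMI$ whenever the sources are functions of the target.
\end{corollary}

\begin{proof}
$\MMI$ is non-negative by Lemma~\ref{lem:minima}, and it is clearly invariant and extensive. It satisfies time-sharing because $I(Z;C,X)=\sum_cp(c)I(Z;X|C=c)$ when $C$ is independent of $Z$. For the remaining claims, divide the estimates of Theorems~\ref{thm:congruent} and~\ref{thm:limit} by $n$ and let $n\to\infty$. Here we use that $Y^n$ is congruent to $X^n$ whenever $Y$ is congruent to $X$.
\end{proof}

\section{Comparisons}

\subsection{Relation to Minimal Information}

The measure $\Imin$ is the case $\gamma_z(X)=p(z)D(p(x|z)\|p(x))$ of Lemma~\ref{lem:minima}, with the divergence $D$ in bits. It is invariant. It satisfies time-sharing because $\gamma_z(C,X)$ is the average over $c$ of the conditional values of $\gamma_z(X)$.

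It also shows that the exponent $1/2$ in Theorem~\ref{thm:congruent} and Theorem~\ref{thm:limit}(ii) is optimal. Let $Z$ and $B$ be independent fair bits, and consider the congruent sources $X=ZB$ and $Y=(1-Z)B$. For $X$ the divergence is $\log\frac43$ at $z=0$ and half of that at $z=1$. For $Y$ the two values are exchanged. Divergences add over copies. If $Z^n$ contains $n_0$ zeros and $n_1$ ones, then $\Imin$ gives
\[
U(X^n\bs Y^n)=\tfrac12\log\tfrac43\cdot\E(n_0-n_1)_+=\Theta(\sqrt n).
\]

\subsection{Relation to the BROJA Measure}

Without time-sharing, a measure may still distinguish different kinds of channel. We can say how far. The BROJA unique information $\tilde U(\kappa_1\bs\kappa_2)$ is the minimum of $I(T;V_1|V_2)$ over all couplings of sources with channels $\kappa_1$ and $\kappa_2$ \cite{BROJA}. Let $\kappa_X,\kappa_Y$ be the channels of $X^n,Y^n$, and put
\[
B_n=\min_\sigma\tilde U(\kappa_X\bs\kappa_Y\circ\sigma),
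\]
where $\sigma$ runs over the symmetries of $Z^n$.

\begin{theorem}\label{thm:extent}
The supremum of $U(X^n\bs Y^n)$ over all non-negative invariant measures lies between $B_n$ and $B_n+O(\eps_n)$.
\end{theorem}

\begin{proof}
Let $(X',Y')$ be a coupled pair that attains $B_n$. Its members are congruent to $X^n$ and $Y^n$. By Lemma~\ref{lem:sets} and Theorem~\ref{thm:congruent},
\[
U(X^n\bs Y^n)\le d(X^n,X')+I(Z^n;X'|Y')+d(Y',Y^n)\le B_n+O(\eps_n).
\]

For the lower bound, fix $n$. For a target $T$ and a source $V$ with channel $\kappa_V$, put $\gamma_1(V)=\min_\sigma\tilde U(\kappa_V\bs\kappa_Y\circ\sigma)$. Here $\sigma$ runs over the bijections that carry the distribution of $T$ to that of $Z^n$. If there is none, put $\gamma_1=0$. Let $\gamma_2(V)=I(T;V)-\gamma_1(V)$. If $V$ is a function of $V'$, then for every channel $\kappa$
\[
0\le\tilde U(\kappa_{V'}\bs\kappa)-\tilde U(\kappa_V\bs\kappa)\le I(T;V')-I(T;V).
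\]
The first inequality follows by using the optimal coupling for $V'$. For the second, take the optimal coupling of $V$ with a source $R$ of channel $\kappa$, and add $V'$ independently of $R$ given $(T,V)$. Then $I(T;V'|V,R)\le I(T;V'|V)$, and the chain rule gives the claim.

So $\gamma_1$ and $\gamma_2$ are monotone. They vanish on constants and are therefore non-negative. Lemma~\ref{lem:minima} yields a non-negative invariant measure with $U(X^n\bs Y^n)\ge\gamma_1(X^n)-\gamma_1(Y^n)=B_n$.
\end{proof}

Thus a non-negative invariant measure can report at most the BROJA unique information that remains after the two sources have been aligned as well as possible.

\subsection{Examples}

\subsubsection{Copying}

For $Z=(X,Y)$, Theorem~\ref{thm:limit}(i) gives a redundancy per copy tending to $\min\{H(X),H(Y)\}$, where the identity axiom asks for $I(X;Y)$. In the copy example of \cite{HSP}, two fair bits have variable correlation and $\Imin$ stays at one bit. That constant value is the limit for every non-negative invariant measure.

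For independent strings, a separate argument gives a constant error and an explicit bound on the number of sources needed.

\begin{theorem}\label{thm:copy}
Let $X,Y$ be independent uniform $n$-bit strings, where $n=rb$. If $\Ic$ is invariant and non-negative for $4^r-1$ sources, then
\[
\Ic((X,Y);X,Y)>n-3b .
\]
In particular, every non-negative invariant measure gives more than $n-3$ bits.
\end{theorem}

\begin{proof}
Write $Z=(X,Y)$ as a $2r\times b$ matrix over $\F_2$. Take as base variables the $vZ$ for all non-zero row vectors $v\in\F_2^{2r}$. For an $r\times2r$ matrix $A$, let $\at A$ be the set of atoms accessible from the non-zero vectors in its row space. Put $u(A,B)=\Pi(\at A\setminus\at B)$. As in Lemma~\ref{lem:sets}, $u$ satisfies the triangle inequality and $u(A,B)\le H(AZ|BZ)$. In particular $u(A,A')\le b$ if $A$ and $A'$ differ in one row.

Let $A,B$ be independent and uniform, and let $A'$ be $A$ with its last row resampled. For an atom $\alpha$, let $\chi(A)=\mathbf 1\{\alpha\in\at A\}$. Its Fourier coefficients $\hat\chi(S)$ are indexed by $r\times2r$ matrices $S$, and
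\[
\E\,\chi(A)(1-\chi(B))=\sum_{S\ne0}\hat\chi(S)^2,\qquad
\E\,\chi(A)(1-\chi(A'))=\sum_{S:\text{ last row}\ne0}\hat\chi(S)^2 .
\]
Since $\chi$ is invariant under left multiplication by $GL_r(\F_2)$, so is $\hat\chi$. For $S\ne0$ and uniform $G\in GL_r(\F_2)$, the last row of $GS$ is a uniform non-trivial combination of the rows of $S$. It is non-zero with probability at least $1/2$. Hence the first sum is at most twice the second. Summing over the atoms with their weights gives
\[
\E\,u(A,B)\le2\,\E\,u(A,A')\le2b .
\]

Stack $A$ on $B$, and let $c$ be the corank of the resulting square matrix. Replacing $c$ rows makes it invertible, with halves $A^*$ and $B^*$ say. Then $(Z,A^*Z,B^*Z)$ is a relabelled copy of $((X,Y),X,Y)$, so
\[
U(X\bs Y)=u(A^*,B^*)\le u(A,B)+cb .
\]
Counting kernel vectors gives $\E\,2^c=1+(4^r-1)/4^r<2$, so $\E\,c<1$. Taking expectations yields $U(X\bs Y)<3b$. For the last claim take $b=1$.
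\end{proof}

\subsubsection{Independent Replicas}

Let $(Z,X,Y)$ be any system and $(Z',X',Y')$ an independent replica. For the target $(Z,Z')$, exchanging the two components shows that $Y'$ is congruent to $Y$ and $X'$ to $X$. Every non-negative, invariant and extensive measure therefore satisfies
\[
\Ic((Z,Z');X,Y')=\Ic((Z,Z');X,Y),\qquad \Ic((Z,Z');X,X')=I(Z;X).
\]
It cannot tell whether two sources were recorded in the same experiment or in unrelated ones. Without extensivity, these identities hold per copy in the limit.

\subsubsection{Independence of the Axioms}

None of the four properties in Corollary~\ref{cor:unique} can be dropped.

\emph{Extensivity.} The measure $\Imin$ has the other three properties and differs from $\MMI$.

\emph{Time-sharing.} Let $X'$ be a conditionally independent copy of $X$ given $Z$. The functions $\gamma_1(X)=\frac12I(Z;X,X')$ and $\gamma_2(X)=\frac12I(X;X')$ are monotone, add over copies, and sum to $I(Z;X)$. Lemma~\ref{lem:minima} gives a non-negative, invariant and extensive measure. Let $Z$ be two independent fair bits, let $X$ be the first bit, and let $Y$ be $Z$ erased with probability $1/2$. Then $(\gamma_1,\gamma_2)$ equals $(\frac12,\frac12)$ for $X$ and $(\frac34,\frac14)$ for $Y$. The redundancy is $\frac34$, whereas $\MMI=1$.

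\emph{Invariance.} Fix a rule $\varphi$ on labels that sends an integer to its parity and acts coordinatewise on tuples. Use Lemma~\ref{lem:minima} with $\gamma_1(X)=I(\varphi(Z);X)$ and $\gamma_2(X)=I(Z;X|\varphi(Z))$. This measure is extensive, and it satisfies time-sharing for the same reason as $\Imin$. It gives zero redundancy to the two binary digits of a uniform $Z\in\{0,1,2,3\}$.

\emph{Non-negativity.} Put $\Ic(Z;X_1,\dots,X_k)$ equal to the least BROJA redundancy of a pair of the sources, for $k\ge2$. This is invariant, and it is extensive because BROJA is additive \cite{BROJA}. It satisfies time-sharing, since an optimal coupling can be used for each value of $C$. It is non-negative for two sources and satisfies the identity axiom, so it differs from $\MMI$.

\subsection{Information Transfer}

Williams and Beer \cite{WBtransfer} split transfer entropy into a state-independent part, which is a unique information, and a state-dependent part, which is a synergy. An example in \cite{HSP} shows that $\Imin$ can report state dependence where the mechanism has none. One register is preserved, $A_{t+1}=A_t$, and a second is overwritten by an external input, $B_{t+1}=C_t$.

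Let $A_0$ and the inputs $C_t$ be independent uniform $n$-bit strings. The transfer entropy from $C$ to $(A,B)$ is $n$ bits, and the target is $(A_{t+1},B_{t+1})=(A_t,C_t)$. For any non-negative invariant measure, Lemma~\ref{lem:sets} and Theorem~\ref{thm:copy} bound the state-independent part by
\[
U(C_t\bs(A_t,B_t))\le U(C_t\bs A_t)<3 .
\]
So more than $n-3$ of the $n$ transferred bits are classified as state-dependent, although the input is simply copied.

\section{Discussion}

We set out to learn whether a non-negative decomposition can measure the content of information as well as its amount. On many copies of a system, and for measures that ignore labels, it cannot distinguish what two sources of the same kind are about. With time-sharing, only the amounts $I(Z;X_i)$ remain. The behaviour for which $\Imin$ was criticised in \cite{HSP} is thus a consequence of non-negativity and invariance, and no better formula removes it.

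This also limits the search for an operational meaning. A redundancy defined by a limiting rate is extensive. If it is also non-negative, invariant and compatible with time-sharing, it is $\MMI$. A measure that recognises content has to allow negative atoms, abandon the additive representation \eqref{eq:atoms} as in \cite{Kolchinsky}, use structure on the target beyond its distribution, or limit the number of sources, as $\Ired$ does.

Several questions remain. We have treated finite alphabets and independent copies, and the results do not fix the value of a non-extensive measure on a small system. The proof of Theorem~\ref{thm:congruent} uses a number of auxiliary sources that grows quickly with $n$. Only for the copy mechanism have we quantified what a bounded number of sources already forces. We also do not know whether the logarithmic factor in $\eps_n$ is needed, or whether $B_n/n$ has a single-letter limit.

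\end{document}
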